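\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\title{Non-factorial complete intersections with few nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

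\begin{abstract}
A theorem of Kloosterman, conjectured by Ciliberto and Di Gennaro, says that a non-factorial nodal hypersurface of degree $d \geq 7$ in $\PP^4$ with at most $2(d-1)(d-2)$ nodes contains a plane or a quadric surface. Under the usual non-degeneracy condition we prove the corresponding statement for complete intersection threefolds of arbitrary codimension, for all but finitely many multidegrees. More generally, for each $\delta$ and all but finitely many multidegrees, we bound from below the number of nodes of a non-factorial threefold without surfaces of degree less than $\delta$. The bound is attained whenever the equations have degree at least $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

On a smooth complete intersection threefold every surface is cut out by one equation. This can fail when the threefold has nodes, but one expects it to fail only for a visible reason as long as the nodes are few. For hypersurfaces the picture is very precise:

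\begin{theorem}[\cite{Che10, Klo22}] \label{thm-hypersurface}
Let $X \subset \PP^4$ be a non-factorial nodal hypersurface of degree $d$. Then $X$ has at least $(d-1)^2$ nodes. If $d \geq 7$ and $X$ has at most $2(d-1)(d-2)$ nodes, then $X$ contains a plane or a quadric surface.
\end{theorem}

The first statement is due to Cheltsov. The second is Kloosterman's answer to a conjecture of Ciliberto and Di Gennaro \cite{CD04}. In higher codimension an additional hypothesis is needed:

\begin{example}[\cite{CR13}]
Intersect a quadric of rank four in $\PP^5$ with a general hypersurface of degree $d$. The resulting threefold is not factorial, yet it has only $d$ nodes.
\end{example}

Here the non-Cartier divisors come from the quadric, which is singular along a line. So we call a nodal complete intersection threefold
$$
X=\{f_1=\dots=f_c=0\} \subset \PP^{c+3}, \qquad d_i=\deg f_i, \qquad 2 \leq d_1 \leq \dots \leq d_c,
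$$
\emph{non-degenerate} if the equations can be chosen such that the fourfold $\{f_1=\dots=f_{c-1}=0\}$ has at most isolated singularities. This is the condition used by Cynk and Rams \cite{CR13}. By Bertini's theorem it is automatic if all the degrees are equal. We set
$$
e_i:=d_i-1, \qquad \sigma:=\sum_i e_i, \qquad \tau:=\sum_{i \leq j} e_ie_j, \qquad N_\delta:=\delta\big(\tau-(\delta-1)\sigma\big).
$$

Earlier work for $c \geq 2$ concerns the first half of Theorem \ref{thm-hypersurface}. After a bound of Kosta for $c=2$ \cite{Kos08}, Cynk and Rams conjectured that a non-degenerate, non-factorial threefold has at least $\tau$ nodes, unless it is an intersection of at most four quadrics. They proved this when $X$ contains a smooth complete intersection surface that is not Cartier. Kloosterman obtained the same bound, under a related non-degeneracy condition, when $c=2$ or $d_c>d_1+\dots+d_{c-1}$ \cite{Klo15}. We are not aware of an analogue of the second half. Our main result provides one, and it covers surfaces of any degree:

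\begin{theorem} \label{thm-main}
Let $X$ be a non-degenerate nodal complete intersection threefold that is not factorial. Let $\delta \geq 1$ be an integer such that $\sigma \geq 300\,\delta$, and assume that $X$ contains no surface of degree less than $\delta$.

Then $X$ has at least $N_\delta$ nodes. If equality holds, $X$ contains an integral surface of degree $\delta$ that lies in a linear subspace $\PP^3$.
\end{theorem}

The bound is attained for every $\delta \leq d_1$ (Example \ref{ex-sharp}), in particular always for $\delta \leq 2$. There is no restriction on the codimension or on the ratios of the degrees, so for fixed $\delta$ only finitely many multidegrees are left out. For $\delta=2$ we get the Ciliberto--Di Gennaro statement:

\begin{corollary} \label{cor-quadric}
Let $X$ be a non-degenerate nodal complete intersection threefold with $\sigma \geq 600$ and at most $2(\tau-\sigma)$ nodes. Then one of the following holds:
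\begin{itemize}
\item $X$ is factorial;
\item $X$ contains a plane and has at least $\tau$ nodes;
\item $X$ contains a quadric surface and has exactly $2(\tau-\sigma)$ nodes.
\end{itemize}
\end{corollary}

For instance, a nodal intersection of $c \geq 600$ quadrics with fewer than $c(c-1)$ nodes is factorial unless it contains a plane.

The main work is to produce some surface of small degree. We can do this for a number of nodes that grows like $\sigma^3$:

\begin{theorem} \label{thm-surface}
Let $X$ be a non-degenerate nodal complete intersection threefold that is not factorial, and let $b$ be an integer with $1 \leq b \leq \sigma/20$. If $X$ has at most $b\sigma^2/15$ nodes, it contains a surface of degree less than $b$.
\end{theorem}

\subsection{The setup} \label{setup}

From now on $X$ is a non-degenerate nodal complete intersection threefold. We choose the equations such that
$$
Y:=\{f_1=\dots=f_{c-1}=0\}
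$$
has at most isolated singularities; for $c=1$ this means $Y=\PP^4$. Let $R$ be the homogeneous coordinate ring of $\PP^{c+3}$, and set
$$
F:=\bigoplus_{i=1}^c R(e_i), \qquad \sE:=\bigoplus_{i=1}^c \sO(e_i).
$$
The \emph{Jacobian vectors} $(\partial_a f_1,\dots,\partial_a f_c)$ are elements of $F_0$, so they define a map $\sO^{\oplus c+4} \to \sE$. Since the singularities of $X$ are nodes we have an exact sequence
\begin{equation} \label{eq-jacobian}
\sO_X^{\oplus c+4} \to \sE|_X \to \bigoplus_{p \in \Sing X} \C_p \to 0.
\end{equation}
The maximal minors of the Jacobian matrix have degree $\sigma$, and their common zeros on $X$ are the nodes. We fix a vector of homogeneous coordinates for every node.

\begin{definition}
A \emph{relation of level $r$} is a family $\mu$ of vectors $\mu_p \in \C^c$, indexed by the nodes of $X$, such that
$$
\sum_i \mu_{p,i}\, df_i(p)=0 \quad \text{for all } p, \qquad \sum_p \mu_p \cdot v(p)=0 \quad \text{for all } v \in F_{r-1}.
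$$
Its \emph{support} is the set of nodes with $\mu_p \neq 0$.
\end{definition}

If $g$ is a form of degree $k$, then $g\mu:=(g(p)\mu_p)$ is a relation of level $r-k$.

\subsection{Strategy and structure of the proof}

A non-factorial threefold carries a non-zero relation of level $\sigma-2$. On a general hyperplane such a relation defines an Artinian algebra whose length is at most the number of nodes. We study its Hilbert function with the theorems of Macaulay, Gotzmann and Green. This framework is Kloosterman's \cite{Klo22, Klo15}. It goes back to work on Noether--Lefschetz loci \cite{Gre88, Kim91}, where Otwinowska \cite{Otw03} used slowly growing Hilbert functions to find subvarieties of small degree.

For $c \geq 2$ the algebra need not be Gorenstein, and its ideal need not be base point free in small degree. We therefore work simultaneously with the dual module, whose relations include the Jacobian vectors. In Section \ref{sec-support} this shows that the support of the relation lies on a surface of small degree. In Section \ref{sec-contained} we prove that this surface is contained in $X$.

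The constants obtained in this way are poor. Sharpness comes from an independent Chern class computation in Section \ref{sec-count}, which counts the nodes on an arbitrarily singular surface. For smooth complete intersection surfaces such a count appears in \cite{CR13}.

\subsection{Future research}

We have not optimised the constant $300$, and our argument says nothing about the multidegrees with $\sigma<300\,\delta$.

\begin{problem}
Find the exceptions to Corollary \ref{cor-quadric} among the finitely many multidegrees with $\sigma<600$.
\end{problem}

\begin{problem}
In the situation of Theorem \ref{thm-surface}, is the class group generated by the hyperplane class and the surfaces of degree less than $b$?
\end{problem}

\section{Notation and basic facts}

The ground field is $\C$. A normal variety is factorial if all its Weil divisors are Cartier. Ideals and modules are graded and finitely generated. We write $I(Z)$ for the saturated ideal of a projective scheme $Z$. Homogeneous elements of a free module \emph{generate at a point} $p$ if they span the fibre at $p$ of the associated vector bundle. Note that $\sigma^2/2<\tau \leq \sigma^2$.

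\begin{fact}[{\cite[Prop.~4.7]{Klo15}}] \label{fact-defect}
If $X$ is not factorial, there exists a non-zero relation of level $\sigma-2$.
\end{fact}

Indeed, at each node there is a vector $\lambda_p \neq 0$, unique up to scaling, with $\sum_i \lambda_{p,i}\,df_i(p)=0$. The cited result says that the rank of the free group $\mathrm{Cl}(X)/\mathrm{Pic}(X)$ equals the dimension of the cokernel of the map $F_{\sigma-3} \to \C^{\Sing X}$, $v \mapsto (\lambda_p \cdot v(p))_p$.

\begin{fact}[Macaulay, Gotzmann, Green; see \cite{Got78, Gre89}] \label{fact-hilbert}
Let $Q$ be the quotient of a polynomial ring by an ideal $I$, and let $h$ be its Hilbert function.
\begin{enumerate}[(a)]
\item If $h(k) \leq k$, then $h(k+1) \leq h(k)$.
\item If $I$ is generated in degrees at most $k$ and $h(k)=h(k+1) \leq k$, then $I$ is $k$-regular and $h(j)=h(k)$ for all $j \geq k$.
\item If $\dim (Q/\ell Q)_k \geq b$ for a general linear form $\ell$, where $b \leq k+1$, then $h(k) \geq \sum_{i=0}^{b-1}(k+1-i)$.
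\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Thm.~1.10]{BS87}}] \label{fact-BS}
Let $J$ be an ideal in a polynomial ring that is generated in degrees at most $k$, and let $\ell$ be a linear form. If $(J:\ell)_k=J_k$ and $J+(\ell)$ is $k$-regular, then $J$ is $k$-regular.
\end{fact}

\begin{fact}[\cite{GLP83}] \label{fact-GLP}
The ideal of an integral projective curve of degree $\delta$ is $\delta$-regular.
\end{fact}

Let $S \subset \PP^{c+3}$ be an integral surface of degree $\delta$, and consider a linear projection to $\PP^3$ whose centre is disjoint from $S$. The equation of the image cycle pulls back to a form of degree $\delta$, which we call a \emph{cone equation} of $S$. The following properties are classical.

\begin{fact} \label{fact-cone}
At any point $p \in \PP^{c+3}$ a cone equation vanishes to order at least $\mult_p S$. For a given $p$ and a general centre equality holds; in particular the equation does not vanish at $p$ if $p \notin S$. The cone equations generate the ideal sheaf of $S$ at every smooth point of $S$.
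\end{fact}

\section{Counting nodes on a surface, and examples} \label{sec-count}

We begin with the converse problem: how many nodes does a given surface force on $X$?

\begin{proposition} \label{prop-count}
Let $S \subset X$ be an integral surface of degree $\delta \leq \sigma/3$. Then at least $N_\delta$ nodes of $X$ lie on $S$. The inequality is strict if $S$ is not contained in a $\PP^3$.
\end{proposition}

\begin{proof}
Set $\Sigma:=S \cap \Sing X$, and let $L$ be the hyperplane class.

\emph{1st case. Assume that $S \subset \PP^3$.} We can write $S=\{x_1=\dots=x_c=g=0\}$ with $\deg g=\delta$, and $f_i=\sum_a x_ag_{ia}+gh_i$. The matrix $(g_{ia} \mid h_i)$ defines a map
\begin{equation} \label{eq-matrix}
\sO_S^{\oplus c} \oplus \sO_S(\delta-1) \to \sE|_S
\end{equation}
through which the Jacobian map factors. By \eqref{eq-jacobian} its cokernel is a quotient of $\bigoplus_{p \in \Sigma} \C_p$, so its degeneracy scheme is a reduced subset of $\Sigma$. As $S$ is Cohen--Macaulay, the Porteous formula \cite[Thm.~14.4]{Ful98} shows that this scheme has length
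$$
\int_S \frac{1-(\delta-1)L}{\prod_i (1-e_iL)}=N_\delta.
$$

\emph{2nd case. Assume that $S$ is not contained in a $\PP^3$.} Then $\delta \geq 3$, and a general hyperplane section $\Gamma$ is an integral curve that is not planar. Let $g$ and $p_a$ be its geometric and arithmetic genus. Castelnuovo's bound gives $p_a \leq (\delta-2)^2/4$.

We first count the nodes with multiplicities. Choose a resolution $\pi: S' \to S$ on which the Gauss map is a morphism and the ideal sheaf of $\Sigma$ generates an invertible ideal $\sO_{S'}(-E)$. Let $T \subset \sO_{S'}^{\oplus c+4}$ be the rank three bundle of affine tangent spaces. The quotient $\sN$ is globally generated of rank $c+1$. The Jacobian map vanishes on $T$, so \eqref{eq-jacobian} yields an exact sequence
$$
0 \to \Lambda \to \sN \to \pi^*\sE \to \sO_E \to 0
$$
with $\Lambda$ a line bundle. Hence $c(\sN)\,c(\pi^*\sE)^{-1}(1-E)^{-1}$ has no term of degree two. Since $L \cdot E=0$ this reads
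$$
\sum_{p \in \Sigma} \mult_p S=-E^2=\delta\tau-\sigma\, c_1(\sN) \cdot L+c_2(\sN)+c_1(\sN) \cdot E.
$$
The last two terms are non-negative. A general hyperplane contains no fibre of $T$, so $c_1(\sN) \cdot L$ is the degree of the tangent developable of $\Gamma$. This degree is at most $2\delta+2g-2$. Therefore
\begin{equation} \label{eq-weighted}
\sum_{p \in \Sigma} \mult_p S \geq \delta\tau-\sigma(2\delta+2g-2).
\end{equation}

Now we remove the multiplicities. A general cone equation has a first derivative that does not vanish on $S$. It cuts out a curve on $S$ that contains $\Sing S$, and the reduced components $D$ of this curve satisfy $\sum_D \deg D \leq \delta(\delta-1)$. Let $m_D$ be the multiplicity of $S$ at a general point of $D$. By Fact \ref{fact-cone} some cone equation has a derivative of order $m_D$ that does not vanish on $D$. At a point $p \in D$ this derivative vanishes to order at least $\mult_p S-m_D$, so
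$$
\sum_{p \in D}(\mult_p S-m_D) \leq (\delta-1)\deg D.
$$
Moreover $D$ contains at most $\sigma \deg D$ nodes, because some Jacobian minor does not vanish on $D$. Finally
$$
\sum_D (m_D-1)\deg D=\sum_{x \in \Gamma}(\mult_x \Gamma-1) \leq p_a-g.
$$
These three estimates give
$$
\sum_{p \in \Sigma}(\mult_p S-1) \leq \sigma(p_a-g)+\delta(\delta-1)^2.
$$
Subtracting this from \eqref{eq-weighted} and using $g \leq p_a \leq (\delta-2)^2/4$ we obtain
$$
|\Sigma| \geq \delta\tau-\sigma(2\delta-2+2p_a)-\delta(\delta-1)^2 \geq N_\delta+\frac{\delta}{2}\big(\sigma(\delta-2)-2(\delta-1)^2\big).
$$
Since $\sigma \geq 3\delta$ and $\delta \geq 3$, the last bracket is at least $\delta^2-2\delta-2>0$.
\end{proof}

The first case also shows that Theorem \ref{thm-main} is optimal.

\begin{example} \label{ex-sharp}
Assume that $\delta \leq d_1$ and $\sigma \geq 300\,\delta$. Let $S$ be a smooth surface of degree $\delta$ in a $\PP^3 \subset \PP^{c+3}$, and let $f_i \in I(S)$ be general forms of degree $d_i$. The sheaves $\sI_S(d_i)$ are globally generated, so $X$ and $Y$ are smooth away from $S$. The map \eqref{eq-matrix} is general, so it drops rank transversally in $N_\delta$ points. These are nodes of $X$ and its only singularities. The first $c-1$ rows drop rank in codimension three, hence nowhere on $S$, so $Y$ is smooth. The smooth surface $S$ passes through singular points of $X$, so it is not Cartier.

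We claim that $X$ contains no integral surface $S'$ of degree $\delta'<\delta$. Otherwise at least $N_{\delta'}$ nodes lie on $S \cap S'$ by Proposition \ref{prop-count}. The components of $S \cap S'$ have total degree at most $\delta\delta'$, so they contain at most $\sigma\delta\delta'$ nodes. This is less than $N_{\delta'}$ since $\tau>2\delta\sigma$.
\end{example}

\section{Auxiliary results about graded modules}

In this section $P$ is the homogeneous coordinate ring of a projective space of positive dimension. The first lemma extends Green's restriction theorem to modules, in the weak form that we need.

\begin{lemma} \label{lem-green}
Let $Q$ be a $P$-module generated in degrees at most $0$. Assume that $\dim (Q/\ell Q)_k \geq b$ for a general linear form $\ell$, where $1 \leq b \leq k+1$. Then
$$
\sum_{j \leq k} \dim Q_j \geq \sum_{i=0}^{b-1}\binom{k+2-i}{2} \geq \frac{b}{2}\Big(k+1-\frac{b}{2}\Big)^2.
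$$
\end{lemma}

\begin{proof}
The second inequality follows from convexity. For the first one assume that $Q=P/I$. By Fact \ref{fact-hilbert}(a) we have $\dim (Q/\ell Q)_j \geq \min(b,j+1)$ for $0 \leq j \leq k$. We apply Fact \ref{fact-hilbert}(c) in each of these degrees and take the sum. For a cyclic module generated in negative degree the bound only improves.

In general we filter $Q$ with cyclic quotients $Q^t$ generated in degrees at most $0$. By right exactness there are integers $0 \leq b_t \leq \dim (Q^t/\ell Q^t)_k$ with $\sum b_t=b$. The binomial coefficients decrease with $i$, so the bounds for the $Q^t$ add up to at least the bound for $Q$.
\end{proof}

The next statement is a form of Green's vanishing theorem for base point free systems, compare \cite{Gre88, Kim91}.

\begin{lemma} \label{lem-BR}
Let $G$ be a free $P$-module generated in degrees at most $0$, and let $Q=G/K$. Assume that for some $n \geq 0$ the elements of $K$ of degree at most $n+1$ generate $G$ at every point. If $q=\dim Q_n$, then $Q_j=0$ for all $j \geq n+q$.
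\end{lemma}

\begin{proof}
The module $Q_{\geq n}$ is generated by $Q_n$, so we can assume $q \geq 1$. Let $V$ be the kernel of $P_1 \otimes Q_n \to Q_{n+1}$. We claim that
$$
V \otimes \sO(-1) \to Q_n \otimes \sO
$$
is surjective. If this fails at a point $p$, there are non-zero functionals $\alpha$ on $Q_n$ and $\beta$ on $Q_{n+1}$ with $\beta(xv)=x(p)\alpha(v)$ for all $x \in P_1$ and $v \in Q_n$. Seen on $G_{n+1}$, the functional $\beta$ vanishes on $I(p)G$, so it factors through the fibre at $p$. It also vanishes on $K_{n+1}$, which spans this fibre, a contradiction.

Let $\sK$ be the kernel of this surjection. The Buchsbaum--Rim complex \cite[A2.6]{Eis95} is a resolution of $\sK$ whose $t$-th term, for $t \geq 0$, is a sum of copies of $\sO(-q-1-t)$. Since $H^{t+1}(\sO(-t-1))=0$ for all $t \geq 0$, we get $H^1(\sK(q))=0$. Thus $V \otimes P_{q-1} \to Q_n \otimes P_q$ is surjective, and $Q_{n+q}=0$.
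\end{proof}

We say that a functional $\varphi$ on $G_r$ \emph{vanishes on} a submodule of $G$ if it vanishes on the degree $r$ part of that submodule.

\begin{lemma} \label{lem-finite}
Let $\Gamma$ be an integral curve of degree $\delta$, and let $g$ be a form of degree $k$ that does not vanish on $\Gamma$. Let $G$ be a free $P$-module generated in degrees at most $0$. Let $W \subset G$ be a submodule whose elements of degree at most $j$ generate $G$ at every point of $Z:=\Gamma \cap \{g=0\}$, where $j \geq 0$.

If $r \geq j+k+\delta-1$, then a functional on $G_r$ that vanishes on $I(\Gamma)G+gG+W$ is zero.
\end{lemma}

\begin{proof}
By Fact \ref{fact-GLP} and the sequence $0 \to \sO_\Gamma(-k) \to \sO_\Gamma \to \sO_Z \to 0$ we have
$$
\big(P/(I(\Gamma)+gP)\big)_t=H^0(Z,\sO_Z(t)) \qquad \text{for all } t \geq k+\delta-1.
$$
Thus the functional factors through $H^0(Z,\widetilde G(r)|_Z)$ and vanishes on $W_j \cdot H^0(Z,\sO_Z(r-j))$. Since $Z$ is finite and $W_j$ generates along $Z$, this subspace is everything.
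\end{proof}

\section{The support of a relation} \label{sec-support}

We return to Setup \ref{setup}. Let $z$ be a general linear form, and set
$$
H:=\{z=0\}, \qquad \bar R:=R/zR, \qquad \bar F:=F/zF.
$$
The hyperplane $H$ contains no node, and both $X \cap H$ and $Y \cap H$ are smooth.

\begin{lemma} \label{lem-generate}
The Jacobian vectors generate $\bar F$ at every point of $Y \cap H$. At a point where $f_m \neq 0$, the module $\bar F$ is generated by the elements of $f_m\bar F$ of degree at most $e_m$.
\end{lemma}

\begin{proof}
Suppose that $\sum_i \lambda_i\, d(f_i|_H)(p)=0$ for some $p \in Y \cap H$ and $\lambda \neq 0$. Euler's formula gives $\lambda_cf_c(p)=0$. If $\lambda_c=0$, then $Y \cap H$ is singular at $p$. Otherwise $p$ is a singular point of $X \cap H$. Both are impossible. The second statement holds because $d_m-e_i \leq e_m$ for all $i$.
\end{proof}

Let $\mu$ be a relation of level $r \geq 0$ with support $\Sigma$. The functional
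$$
\varphi_z: F_r \to \C, \qquad v \mapsto \sum_{p \in \Sigma}\frac{\mu_p \cdot v(p)}{z(p)}
$$
vanishes on $zF$, so we view it as a functional on $\bar F_r$. It also vanishes on $I(\Sigma)\bar F$ and on the submodule generated by the Jacobian vectors. By moving the hyperplane we can recover the support:

\begin{lemma} \label{lem-poles}
Let $v \in F_r$. If $\varphi_z(v)=0$ for a Zariski dense set of linear forms $z$, then $\mu_p \cdot v(p)=0$ for all $p$. In particular, a form $g$ of degree at most $r$ vanishes on $\Sigma$ if $\varphi_z$ vanishes on $g\bar F$ for a dense set of $z$.
\end{lemma}

\begin{proof}
The rational functions $z \mapsto 1/z(p)$ have distinct polar hyperplanes, so they are linearly independent.
\end{proof}

The following proposition is the central step of the paper.

\begin{proposition} \label{prop-support}
Let $1 \leq b \leq \sigma/20$ be an integer. Let $\mu \neq 0$ be a relation of level $\sigma-2$ whose support satisfies $|\Sigma| \leq b\sigma^2/15$.
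\begin{enumerate}[(a)]
\item The set $\Sigma$ lies on a reduced surface of degree less than $b$.
\item If $S$ is any such surface and $z$ is general, then $\varphi_z$ vanishes on $I((S \cap H)_{\mathrm{red}})\bar F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $n:=\lfloor \sigma/2 \rfloor$ and $k_0:=n-2b$, so $k_0 \geq b$. For $k \geq k_0$ we have
$$
\frac{b}{2}\Big(k+1-\frac{b}{2}\Big)^2 \geq \frac{b(\sigma-5b)^2}{8} \geq \frac{9b\sigma^2}{128}>|\Sigma|.
$$
By Lemma \ref{lem-green}, every $\bar R$-module $Q$ of length at most $|\Sigma|$ that is generated in degrees at most $0$ satisfies
\begin{equation} \label{eq-small}
\dim (Q/\ell Q)_k<b \qquad \text{for } k \geq k_0 \text{ and } \ell \text{ general}.
\end{equation}

\emph{1st step. A surface that does not depend on $z$.} The ring $R/(I(\Sigma)+zR)$ has length $|\Sigma|$, so \eqref{eq-small} applies to it. Let $B \subset \PP^{c+3}$ be the common zero set of $I(\Sigma)_{k_0}$. By Fact \ref{fact-hilbert}(a) a general linear subspace of codimension two meets $B$ in fewer than $b$ points. Thus $\dim B \leq 2$, and the two-dimensional components $S_1,\dots,S_t$ of $B$ have total degree less than $b$.

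\emph{2nd step. An algebra and its dual module.} Let $I \subset \bar R$ be the largest ideal such that $\varphi_z$ vanishes on $I\bar F$. Let $K \subset \bar F$ be the largest submodule on which $\varphi_z$ vanishes. Set $A:=\bar R/I$ and $M:=\bar F/K$. Then $\varphi_z$ induces perfect pairings
$$
A_k \times M_{\sigma-2-k} \to \C.
$$
The ideal $I$ contains the image of $I(\Sigma)$, so $A$ and $M$ have length at most $|\Sigma|$.

The module $K$ contains the Jacobian vectors and all the $f_m\bar F$. For $m<c$ we have $e_m \leq n$. So by Lemma \ref{lem-generate}
\begin{equation} \label{eq-generate}
K_n \text{ generates } \bar F \text{ at every point of } H.
\end{equation}
Let $\ell$ be general. By \eqref{eq-small} we have $\dim (M/\ell M)_n<b$, so Lemma \ref{lem-BR} gives $(M/\ell M)_j=0$ for $j \geq n+b-1$. Dualising, we see that
\begin{equation} \label{eq-injective}
\ell: A_k \to A_{k+1} \text{ is injective for } k \leq n-b-1.
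\end{equation}

Consider the $b+1$ integers $a_k:=\dim (A/\ell A)_k$ for $k_0 \leq k \leq n-b$. They are less than $b$ by \eqref{eq-small}, and they do not increase by Fact \ref{fact-hilbert}(a). Hence we can fix $k$ such that
$$
k_0 \leq k \leq n-b-1 \qquad \text{and} \qquad a_k=a_{k+1}.
$$
Let $J$ be the ideal generated by the elements of $I$ of degree at most $k$. The Hilbert function of $\bar R/(J+(\ell))$ equals $a_k$ in degree $k$. In degree $k+1$ it is at least $a_{k+1}$ and, by Fact \ref{fact-hilbert}(a), at most $a_k$. So by Fact \ref{fact-hilbert}(b) the ideal $J+(\ell)$ is $k$-regular and defines a scheme of length $a_k$. By \eqref{eq-injective} we have $(J:\ell)_k \subset I_k=J_k$. Thus $J$ is $k$-regular by Fact \ref{fact-BS}.

\emph{3rd step. Removing the points.} Let $Z \subset H$ be the scheme defined by $J$. It has dimension at most one. Let $\sT \subset \sO_Z$ be the largest subsheaf with finite support, and let $C \subset Z$ be the subscheme it defines. Then $C$ is empty or a curve without isolated or embedded points, and $\deg C \leq a_k<b$. We claim that
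\begin{equation} \label{eq-curve}
\varphi_z \text{ vanishes on } I(C)\bar F.
\end{equation}
By regularity we have $(\bar R/J)_j=H^0(Z,\sO_Z(j))$ for $j \geq k$, and $\sigma-2-n \geq k$. Hence $\varphi_z$ factors through $H^0(Z,\sE(\sigma-2)|_Z)$ and vanishes on
$$
K_n \cdot H^0(Z,\sT(\sigma-2-n)).
$$
Since $\sT$ has finite support, \eqref{eq-generate} shows that this subspace is all of $H^0(Z,\sT \otimes \sE(\sigma-2))$. This proves the claim.

\emph{4th step. Proof of (a).} Since $k \geq k_0$ we have $C \subset B \cap H$ as sets. So the cycle of $C$ is $\sum_i m_i[S_i \cap H]$ with $\sum_i m_i\deg S_i<b$. The vector $(m_i)$ takes only finitely many values, so it is constant for a dense set of $z$.

Suppose that a point $p \in \Sigma$ lies on none of the $S_i$. Choose cone equations $g_i$ of $S_i$ with $g_i(p) \neq 0$. The form $g:=\prod g_i^{m_i}$ has degree less than $b$. It vanishes in the local ring of $C$ at every generic point, so it belongs to $I(C)$. By \eqref{eq-curve} and Lemma \ref{lem-poles} we get $g(p)=0$, a contradiction. Thus $\Sigma \subset S_1 \cup \dots \cup S_t$.

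\emph{5th step. Proof of (b).} Take one cone equation for each component of $S$. Their product has degree less than $b \leq k$ and vanishes on $\Sigma$, so its restriction to $H$ lies in $J$. By Fact \ref{fact-cone} these products cut out $S$ as a set, and as a scheme at its smooth points. Therefore $C$ is supported on $S \cap H$ and is generically reduced, hence reduced. We conclude by \eqref{eq-curve}.
\end{proof}

\section{The surface lies in the threefold} \label{sec-contained}

So far we have only found a surface in the ambient projective space.

\begin{proposition} \label{prop-contained}
In the situation of Proposition \ref{prop-support}, the threefold $X$ contains an integral surface of degree less than $b$.
\end{proposition}

\begin{proof}
Among the reduced surfaces of degree less than $b$ containing $\Sigma$, choose one that is minimal for inclusion. Let $S$ be one of its components, and set $\delta:=\deg S$. We assume that $S \not\subset X$ and derive a contradiction.

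By minimality some point of $\Sigma$ lies on no other component. So there is a form $g$ of degree at most $b-1-\delta$ that vanishes on the other components, but not at this point. Then $\mu':=g\mu$ is a non-zero relation whose support $\Sigma'$ lies on $S$, and its level is
$$
r' \geq \sigma-b-1+\delta.
$$
For general $z$ the associated functional $\varphi'_z$ is non-zero by Lemma \ref{lem-poles}. By Proposition \ref{prop-support}(b) it vanishes on $I(\Gamma)\bar F$, where $\Gamma$ is the integral curve $S \cap H$.

\emph{1st case. Assume that $S \not\subset Y$.} Choose $l<c$ such that $f_l$ does not vanish on $S$. Let $j$ be the largest $e_m$ with $m<c$ and $m \neq l$, and set $j=0$ if there is no such $m$. Since $e_c$ is the largest of the $e_i$ we have $j+e_l \leq 2\sigma/3$. Thus
$$
j+d_l+\delta-1 \leq \frac{2\sigma}{3}+\delta \leq r'.
$$
Let $W$ be generated by the Jacobian vectors and the modules $f_m\bar F$ with $m<c$, $m \neq l$. By Lemma \ref{lem-generate} its elements of degree at most $j$ generate $\bar F$ along $\Gamma \cap \{f_l=0\}$. Now Lemma \ref{lem-finite} gives $\varphi'_z=0$, a contradiction.

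\emph{2nd case. Assume that $S \subset Y$.} The Jacobian vectors generate $\bar F$ along $\Gamma$, so we can apply Lemma \ref{lem-finite} with $j=0$. It shows that
\begin{equation} \label{eq-no-form}
\text{a form of degree at most } \sigma-b \text{ that vanishes on } \Sigma' \text{ vanishes on } S.
\end{equation}
Since $f_c$ does not vanish on $S$, this forces $e_c \geq \sigma-b$.

Choose a first derivative of a cone equation of $S$, and a maximal minor of the Jacobian matrix of $f_1,\dots,f_{c-1}$, neither of which vanishes on $S$. (For $c=1$ the minor is $1$.) Their product $u$ vanishes on $\Sing S \cup \Sing Y$, and
$$
\deg u=\delta-1+\sigma-e_c \leq \delta-1+b.
$$
By \eqref{eq-no-form} the relation $\mu'':=u\mu'$ is non-zero. Its level is $r'' \geq \sigma-2b$, and both $S$ and $Y$ are smooth along its support $\Sigma''$. We estimate $|\Sigma''|$ in two ways.

At a point $p \in \Sigma''$ we have $\mu''_{p,c} \neq 0$, since $Y$ is smooth there. Hence $df_c$ vanishes on the tangent space of $Y$, and so on that of $S$. Thus the curve cut out by $f_c$ on $S$, a cycle of degree $\delta d_c$, has multiplicity at least two at $p$. This curve lies in $X$. A general linear combination of the Jacobian minors of $X$ therefore meets it properly, and it vanishes on $\Sigma''$. Since $\sigma \geq 20$, B\'ezout's theorem gives
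\begin{equation} \label{eq-upper}
|\Sigma''| \leq \frac{\delta d_c\sigma}{2} \leq \frac{\delta(\sigma+1)\sigma}{2}<\frac{3}{5}\,\delta\sigma^2.
\end{equation}

For the lower bound we restrict the functional $\varphi''_z$ of $\mu''$ to the last summand of $\bar F$. We obtain a functional $\psi$ on $\bar R_s$, where
$$
s=r''+e_c \geq 2\sigma-3b.
$$
By Lemma \ref{lem-poles} it is non-zero for general $z$. Let $A''$ be the quotient of $\bar R$ by the largest ideal on which $\psi$ vanishes. Then $\dim A''_k=\dim A''_{s-k}$, and $A''$ has length at most $|\Sigma''|$. The ideal contains $I(\Gamma)$. It also contains the Jacobian minors, which have degree $\sigma$ and no common zero on $\Gamma$ by Lemma \ref{lem-generate}. So Lemma \ref{lem-finite}, with $G=\bar R$ and $j=\sigma$, shows that
$$
A''_k=(\bar R/I(\Gamma))_k \qquad \text{for } k \leq \sigma-4b.
$$
A general hyperplane section of $\Gamma$ consists of $\delta$ points, and they impose independent conditions in degree $\sigma-4b$. We apply Lemma \ref{lem-green} to $\bar R/I(\Gamma)$. Since $2(\sigma-4b)<s$, the symmetry of $A''$ doubles the resulting bound:
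$$
|\Sigma''| \geq \delta\Big(\sigma-4b+1-\frac{\delta}{2}\Big)^2 \geq \delta\Big(\frac{31\sigma}{40}\Big)^2>\frac{3}{5}\,\delta\sigma^2.
$$
This contradicts \eqref{eq-upper}.
\end{proof}

\section{The conclusion}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
By Fact \ref{fact-defect} there is a non-zero relation of level $\sigma-2$. Its support has at most $b\sigma^2/15$ points, so Proposition \ref{prop-contained} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume that $X$ has at most $N_\delta$ nodes, and set $b:=15\delta$. Then $b \leq \sigma/20$ and
$$
N_\delta \leq \delta\tau \leq \delta\sigma^2=b\sigma^2/15.
$$
By Theorem \ref{thm-surface} the threefold contains an integral surface $S$ of degree $\delta'<b$, and $\delta' \geq \delta$ by hypothesis. For $1 \leq m \leq b$ we have $N_{m+1}-N_m=\tau-2m\sigma>0$. So Proposition \ref{prop-count} gives
$$
N_\delta \geq |\Sing X| \geq N_{\delta'} \geq N_\delta.
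$$
All these inequalities are equalities. Hence $X$ has exactly $N_\delta$ nodes, we have $\delta'=\delta$, and $S$ lies in a $\PP^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-quadric}]
If $X$ contains a plane, it has at least $N_1=\tau$ nodes by Proposition \ref{prop-count}. If $X$ is not factorial and contains no plane, we apply Theorem \ref{thm-main} with $\delta=2$ and note that $N_2=2(\tau-\sigma)$.
\end{proof}

\end{document}
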